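# Necessary and sufficient conditions for the continuity of loop soup intersection local times and permanental Wick powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the loop soup $n$-fold self-intersection local time and the permanental Wick power of a Lévy process, indexed by the translates of a compactly supported positive measure, are continuous. The criterion is the convergence of two explicit integrals. The Lévy process need not be symmetric, and the class considered contains planar Brownian motion and stable processes.

We also show that conditioning the Poisson chaos decomposition of a permanental Wick power on the occupation field gives the Ewens sampling formula. It follows that self-intersection local times, mutual intersection local times and permanental Wick powers have comparable suprema on every set of measures. In the symmetric case each of them is continuous if and only if the Gaussian Wick power is.

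## 1 Introduction

Le Jan, Marcus and Rosen [9] associate two processes indexed by measures with the loop soup of a transient Lévy process: the loop soup $n$-fold self-intersection local time and the permanental Wick power. They give sufficient conditions for their continuity. In this paper we obtain conditions that are necessary and sufficient.

Fix $n\ge2$. Let $X$ be a Lévy process in $R^d$, $d=1,2$, with strictly positive transition densities, killed at an independent exponential time. Let $\kappa$ be its exponent, with the killing rate included, so that its potential density $u(x,y)=u(y-x)$ has Fourier transform $1/\kappa$. We assume that
$$c(1+|\xi|)^\beta\le \mathrm{Re}\,\kappa(\xi)\le|\kappa(\xi)|\le C(1+|\xi|)^\beta,\qquad \Big(1-\frac1{2n}\Big)d<\beta\le d. \tag{1.1}$$
This is the range of indices in [9]. For $r\le1$ set $h(r)=r^{\beta-d}$ if $\beta<d$, and $h(r)=\log(e/r)$ if $\beta=d$. For $r>1$ set $h(r)=1$. We also assume that
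$$u(x)\ge c\,h(|x|)\quad\text{near the origin.}\tag{1.2}$$
This holds by scaling for strictly stable processes with positive densities. It follows from (1.1) when $\beta=d$; see Lemma 6.1. In particular, every planar Lévy process with a nondegenerate Gaussian part is covered, for all $n$.

Let $\mu$ be the loop measure of $X$, and let the loop soup $\mathcal L_\alpha$ be the Poisson process with intensity $\alpha\mu$. For a loop $\omega$ of duration $\zeta$ put $L(f)=\int_0^\zeta f(\omega_t)\,dt$. The occupation field $\psi(f)$ is the compensated sum of $L(f)$ over $\mathcal L_\alpha$. Fix an even smooth probability density $\varphi$ supported in the unit ball, and set
$$\varphi_j=2^{jd}\varphi(2^j\,\cdot),\qquad \theta_j(z)=\psi(\varphi_j(\cdot-z)).$$

Let $\mathcal B$ be the linear span of the finite positive measures with $\iint h^{2n}(|y-z|)\,d\nu(y)\,d\nu(z)<\infty$. For $\nu\in\mathcal B$, [9] constructs the renormalized $n$-fold self-intersection local time $L_n(\nu)$ of a single loop, and the first two of the following processes.

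| Process | Description |
|---|---|
| $\psi_n(\nu)$ | Loop soup self-intersection local time: the compensated sum of $L_n(\nu)$ over $\mathcal L_\alpha$. |
| $\widetilde\psi_n(\nu)$ | Permanental Wick power: the limit of the $\nu$-integral of a renormalized $n$-th power of $\theta_j$. It is a function of $\psi$. |
| $\chi_n(\nu)$ | Mutual intersection local time of $n$ independent soups: the $L^2$ limit of $\int\theta_j^{(1)}\cdots\theta_j^{(n)}d\nu$. |

For a positive measure $\nu$ let $\nu_x=\nu(\cdot-x)$ and
$$\mathcal E(r)=\iint_{|y-z|\le r}h^{2n}(|y-z|)\,d\nu(y)\,d\nu(z),\qquad \mathcal A(r)=\sup_{s\le r}\,\sup_y\,h^n(s)\,\nu(B(y,s)).$$
Set
$$\Phi(\nu)=\int_0^1\frac{\mathcal E(r)^{1/2}}{(\log (e/r))^{1/2}}\,\frac{dr}r+\int_0^1\mathcal A(r)\,(\log (e/r))^{n-1}\,\frac{dr}r.\tag{1.3}$$
Suprema of processes are taken over countable dense sets.

**Theorem 1.1** *Let $\nu\in\mathcal B$ be a probability measure with compact support, let $\alpha>0$, and let $Y$ be any one of $\psi_n,\widetilde\psi_n,\chi_n$. The following are equivalent:*

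1. *$\{Y(\nu_x),x\in R^d\}$ has a continuous version;*
2. *it has a locally bounded version;*
3. *$\Phi(\nu)<\infty$.*

*Furthermore, for $1\le q<\infty$,*
$$C^{-1}\Phi(\nu)\le\Big\|\sup_{|x|\le1}|Y(\nu_x)|\Big\|_q\le C\,\Phi(\nu),\tag{1.4}$$
*where $C$ depends on $\nu$ only through the diameter of its support.*

In this notation the sufficient condition of [9, Theorem 1.2 and Remark 4.1] is
$$\int_0^1\mathcal E(r)^{1/2}(\log (e/r))^{n-1}\,\frac{dr}{r}<\infty.\tag{1.5}$$

**Example 1.1** Let $X$ be planar Brownian motion and write $\ell(r)=\log(e/r)$.

Suppose that $\nu(B(y,r))\asymp\ell(r)^{-a}$ uniformly on the support of $\nu$. Then $\nu\in\mathcal B$ when $a>2n$, with $\mathcal E\asymp\ell^{2n-a}$ and $\mathcal A\asymp\ell^{n-a}$. The processes are continuous if and only if $a>2n+1$, whereas (1.5) requires $a>4n$.

Suppose instead that $\nu$ has a density comparable to $|y|^{-2}\ell(|y|)^{-a-1}$ on the unit disc, with $a>n$. Then $\mathcal E^{1/2}\asymp\mathcal A\asymp\ell^{n-a}$. The first integral in (1.3) converges when $a>n+1/2$, but continuity requires $a>2n$. Thus neither integral can be dropped.

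The next theorem concerns arbitrary sets of measures. When $u$ is symmetric, let $:\!G^{2n}\!:$ denote the $2n$-th Wick power of the Gaussian field with covariance $u$.

**Theorem 1.2** *Let $Y$ and $Y'$ each be one of $\psi_n,\widetilde\psi_n,\chi_n$, with intensities $\alpha$ and $\alpha'$. For every countable $\mathcal V\subset\mathcal B$ and $1\le q<\infty$,*
$$\Big\|\sup_{\nu\in\mathcal V}|Y(\nu)|\Big\|_q\le C(n,\alpha,\alpha')\,\Big\|\sup_{\nu\in\mathcal V}|Y'(\nu)|\Big\|_q.\tag{1.6}$$
*When $u$ is symmetric, $:\!G^{2n}\!:$ can be added to the list. In that case let $\mathcal V\subset \mathcal B$ be a compact metric space on which $:\!G^{2n}\!:$ is continuous in $L^2$. Then $Y$ has a continuous version on $\mathcal V$ if and only if $:\!G^{2n}\!:$ does.*

This gives a Gaussian description of the sample path behavior of $\psi_n$, in the direction asked for in [9, Remark 8.2]. It also shows that Theorem 1.1 holds for the even Wick powers, of order at least four, of the massive planar free field.

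Theorem 1.2 comes from an exact identity. By [9, Theorem 8.2 and Corollary 8.1],
$$\widetilde\psi_n(\nu)=\sum_{\mathcal D}\mathcal I_{\mathcal D}(\nu),\tag{1.7}$$
where $\mathcal D=\{D_1,\dots,D_k\}$ runs over the partitions of $[1,n]$. The term $\mathcal I_{\mathcal D}$ lies in the $k$-th Poisson chaos, and measures the intersections of $k$ different loops with multiplicities $|D_1|,\dots,|D_k|$. The term with $k=1$ is $\psi_n$.

**Theorem 1.3** *For $\nu\in\mathcal B$,*
$$E\big(\mathcal I_{\mathcal D}(\nu)\,\big|\,\psi\big)=\frac{\alpha^k\prod_{i=1}^k(|D_i|-1)!}{\alpha(\alpha+1)\cdots(\alpha+n-1)}\ \widetilde\psi_n(\nu).\tag{1.8}$$

The coefficient in (1.8) is the Ewens sampling formula. A related Poisson–Dirichlet description of the loops through a thick point of the Brownian loop soup is due to Aïdékon, Berestycki, Jego and Lupu [1].

For ordinary local times, necessary and sufficient conditions for continuity are given by Barlow and Hawkes [3, 4] and by Marcus and Rosen [11]. For additive functionals, intersection local times and the associated chaoses, sufficient conditions are given in [12, 14] in the symmetric case and in [8, 9] in general. For $n=1$, conditions that are also necessary are known for special families; see for example [13]. Renormalized powers of the occupation field go back to Le Jan [7].

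Our criterion is for loop soups. For a single loop it gives the following improvement of the sufficient condition (1.5), for which we do not claim a converse.

**Corollary 1.1** *If $\nu$ is as in Theorem 1.1 and $\Phi(\nu)<\infty$, then $\{L_n(\nu_x),x\in R^d\}$ has a version that is continuous $\mu$ almost everywhere.*

Theorems 1.2 and 1.3 are proved in Section 2. They reduce Theorem 1.1 to the process $\chi_n$, which needs no renormalization. In Section 3 we obtain exponential inequalities that take the place of Gaussian concentration. Sufficiency is proved in Section 4 and necessity in Section 5. Estimates for potential densities are collected in Section 6.

## 2 Conditioning on the occupation field

We write $I_k$ for the compensated Poisson integral of order $k$; see [6] or [9, Section 7]. The field $\psi$ has covariance $\alpha\Theta$, where $\Theta(x)=u(x)u(-x)$.

Let $\tau$ be the $2n$-fold convolution of $(1+|\xi|)^{-\beta}$. Measures in $\mathcal B$ satisfy $\int\tau|\hat\nu|^2<\infty$, by (4.2) below, and this is the hypothesis on measures in [9]. The limit defining $\chi_n$ exists by dominated convergence in Fourier variables. All three processes are linear in $\nu$, with variance at most $C\int\tau|\hat\nu|^2$.

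We use the following moment formula. For $f_1,\dots,f_p\in C_c^\infty$,
$$E\Big(\mathcal I_{\mathcal D}(\nu)\prod_{i=1}^p\psi(f_i)\Big)=\sum_{\pi}\alpha^{c(\pi)}\int\prod_{j=1}^{n+p}u(z_j,z_{\pi(j)})\,d\nu(x)\prod_{i=1}^pf_i(z_{n+i})\,dz_{n+i}.\tag{2.1}$$
Here $z_1=\dots=z_n=x$, and $c(\pi)$ is the number of cycles of $\pi$. Call a permutation of $[1,n+p]$ admissible if it has no fixed points and maps $[1,n]$ into its complement. The sum is over the admissible permutations whose cycles induce the partition $\mathcal D$ on $[1,n]$. This is [9, Lemma 8.2]. It is stated there with equal test functions, which plays no role in its proof.

**Proof of Theorem 1.3** Let $\sigma$ be a permutation of $[1,n]$. If $\pi$ is admissible, so is $\pi\sigma$. The two give the same integral in (2.1), because $z_1=\dots=z_n$.

Let $\bar\pi$ be the first return map of $\pi$ to $[1,n]$. Then $\overline{\pi\sigma}=\bar\pi\sigma$, which runs through the permutations of $[1,n]$ exactly once as $\sigma$ varies. The cycles that avoid $[1,n]$ do not depend on $\sigma$.

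Exactly $\prod(|D_i|-1)!$ permutations of $[1,n]$ have cycle partition $\mathcal D$, and each has $k$ cycles. Therefore (2.1) equals $\alpha^k\prod(|D_i|-1)!$ times a quantity that does not depend on $\mathcal D$. These coefficients sum to $\alpha(\alpha+1)\cdots(\alpha+n-1)$.

By (1.7), $\mathcal I_{\mathcal D}(\nu)$ and the right-hand side of (1.8) have the same inner product with every polynomial in $\psi$. These polynomials are dense in $L^2(\sigma(\psi))$, since each $\psi(f)$ has a finite Laplace transform near zero; see Lemma 3.2. Since $\widetilde\psi_n(\nu)$ is a function of $\psi$, we get (1.8). ∎

**Proof of Theorem 1.2** Let $\|Y\|$ denote the left-hand side of (1.6). Conditional expectations do not increase it.

Let $J_k$ be the sum of the terms in (1.7) with $k$ parts. Theorem 1.3 gives $\|\widetilde\psi_n\|\le C\|J_k\|$.

For the converse, keep each loop with probability $t$ and add an independent soup of intensity $(1-t)\alpha$. By Mehler's formula [6], the conditional expectation of the new Wick power, given the old soup, is $\sum_kt^kJ_k$. Hence $\|\sum_kt^kJ_k\|\le\|\widetilde\psi_n\|$. Using $n$ values of $t$ we get $\|J_k\|\le C\|\widetilde\psi_n\|$. Thus $\widetilde\psi_n$, $J_1=\psi_n$ and $J_n$ are comparable.

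We compare $J_n$ and $\chi_n$ by the usual decoupling argument [5]. By definition $J_n(\nu)=\lim_j\int I_n(g,\dots,g)\,d\nu(z)$, where $g=L(\varphi_j(\cdot-z))$. Color the loops of $\mathcal L_{n\alpha}$ independently and uniformly with $n$ colors, and let $g_i$ be $g$ restricted to color $i$. Then $I_n(g_1,\dots,g_n)=\prod_iI_1(g_i)$ is the integrand defining $\chi_n$ at intensity $\alpha$. Its conditional expectation given the uncolored soup is $n^{-n}I_n(g,\dots,g)$. In the other direction, polarization gives
$$n!\,I_n(g_1,\dots,g_n)=\sum_{A\subset[1,n]}(-1)^{n-|A|}E\big(I_n(g,\dots,g)\,\big|\,\text{loops with color in }A\big).$$
Hence $J_n$ at intensity $n\alpha$ is comparable to $\chi_n$ at intensity $\alpha$.

The quantity $\|\chi_n\|$ increases with the intensity, by conditioning. Also, $\chi_n$ at intensity $l\alpha$ is a sum of $l^n$ processes, each distributed as $\chi_n$ at intensity $\alpha$. This proves (1.6).

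Now let $u$ be symmetric and $\alpha=1/2$, so that we can take $\psi=\frac12:\!G^2\!:$. As noted in [9], $\widetilde\psi_n=2^{-n}:\!G^{2n}\!:$. Indeed, Wick's formula and (2.1) show that the first is the conditional expectation of the second given $\psi$, and their variances agree by [9, Corollary 6.1].

The $L^1$ and $L^2$ norms of a Banach space valued Gaussian chaos of order $2n$ are comparable [5]. By (1.6) the same holds for $\sup|Y|$ over any finite set of measures. Let $\mathcal V_\delta$ be the set of differences of points at distance at most $\delta$ in a countable dense subset of $\mathcal V$. By the Paley–Zygmund inequality, $\sup_{\mathcal V_\delta}|Y|\to0$ in probability if and only if it does so in $L^1$. The first property is equivalent to the existence of a continuous version. By (1.6), the second does not depend on $Y$. ∎

## 3 Exponential inequalities for permanental fields

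Until Section 5.3 we take $\alpha=1$. We always write $N=2^m$. Set $s_j=2^{j(d-\beta)}$ and $S_j=s_0+\dots+s_j$. Then $S_j\asymp h(2^{-j})$, and for $a>0$,
$$\frac{S_l}{S_j}\le C\frac lj\ \ (1\le l\le j),\qquad\sum_{l\le j}s_lS_l^{a-1}\le C_aS_j^a,\qquad\sum_{l\ge j}s_lS_l^{-1-a}\le C_aS_j^{-a}.\tag{3.1}$$

Let $\mathcal Q_j$ be the set of dyadic cubes of side $2^{-j}$, and let $Q_j(z)$ be the one containing $z$. For a signed measure $\rho$ put $[\rho]_j^2=\sum_{Q\in\mathcal Q_j}|\rho|(Q)^2$. Integrating $|\hat\rho|^2$ against a Gaussian gives
$$\int_{|\xi|\le2^{j+1}}|\hat\rho(\xi)|^2d\xi\le C2^{jd}[\rho]_j^2.\tag{3.2}$$

Let $\mathcal H$ be the complex Hilbert space with norm $\|\phi\|^2=(2\pi)^{-d}\int\mathrm{Re}\,\kappa\,|\hat\phi|^2$. We identify quadratic forms on $\mathcal H$ with operators, and write $H_f$ for the form $\int f|\phi|^2$. Set
$$P_j\phi=\varphi_j*\phi,\qquad\Delta_j=P_j-P_{j-1},\qquad V_j\phi=P_j|\phi|^2-|P_j\phi|^2\ge0.$$

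**Lemma 3.1** *(a) The rank one form $|P_j\phi(z)|^2$ has trace at most $CS_j$.*

*(b) For every $N$,*
$$\sum_{j\ge1}\frac1{s_j}\sum_{Q\in\mathcal Q_j}\sup_Q|\Delta_j\phi|^2+\sum_{j=N}^{2N}\frac1{S_j}\sum_{Q\in\mathcal Q_j}\sup_QV_j\phi\le C\|\phi\|^2.$$

*(c) The forms $\sum_j\int\Delta_j|\phi|^2d\rho_j$ and $\sum_j\int V_j\phi\,d\rho_j$ have squared Hilbert–Schmidt norm at most $C\sum_js_jS_j[\rho_j]_j^2$.*

**Proof** The trace in (a) is a constant times $\int|\hat\varphi_j|^2/\mathrm{Re}\,\kappa\le CS_j$.

For (b), the Sobolev inequality on each cube gives
$$\sum_{Q\in\mathcal Q_j}\sup_Q|\Delta_j\phi|^2\le C2^{jd}\int(1+2^{-j}|\xi|)^4\,|\hat\varphi_j-\hat\varphi_{j-1}|^2\,|\hat\phi|^2.$$
Now $2^{jd}/s_j=2^{j\beta}$, and $\hat\varphi_j-\hat\varphi_{j-1}$ is $O(4^{-j}|\xi|^2)$ and rapidly decreasing in $2^{-j}\xi$. Summing over $j$ bounds the first sum.

Since $V_j\phi(z)=\frac12\iint\varphi_j(z-x)\varphi_j(z-y)|\phi(x)-\phi(y)|^2\,dx\,dy$, the second sum is at most
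$$C\int\sum_{j=N}^{2N}\frac{s_j}{S_j}\,2^{j\beta}\min(1,4^{-j}|\xi|^2)\,|\hat\phi|^2.$$
If $\beta<2$, the inner sum is at most $C|\xi|^\beta$ because $s_j\le S_j$. If $\beta=2$, it is at most $C|\xi|^2$ because $s_j/S_j=1/(j+1)$.

In Fourier variables the forms in (c) have kernels $\sum_jk_j(\xi,\eta)\hat\rho_j(\xi-\eta)$, where $k_j$ is either $(\hat\varphi_j-\hat\varphi_{j-1})(\xi-\eta)$ or $\hat\varphi_j(\xi-\eta)-\hat\varphi_j(\xi)\hat\varphi_j(\eta)$. On the shell $2^l\le1+|\xi|+|\eta|<2^{l+1}$,
$$|k_j(\xi,\eta)|\le C\min(1,4^{l-j})(1+2^{-j}|\xi-\eta|)^{-2}.$$
For fixed $\xi-\eta$, the integral of $1/(\mathrm{Re}\,\kappa(\xi)\,\mathrm{Re}\,\kappa(\eta))$ over this shell is at most $C2^{-l\beta}S_l$. By the Cauchy–Schwarz inequality in $j$, with weights $2^{|l-j|/4}$, the squared norm is at most
$$C\sum_j\Big(\sum_l2^{|l-j|/4}\min(1,16^{l-j})\,2^{-l\beta}S_l\Big)\int(1+2^{-j}|\xi|)^{-4}|\hat\rho_j(\xi)|^2\,d\xi.$$
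The sum over $l$ is at most $C2^{-j\beta}S_j$, since $2\beta-d>1/2$ and $\beta\le2$. The integral is at most $C2^{jd}[\rho_j]_j^2$, by (3.2) and the fact that $[\rho]_l$ decreases in $l$. ∎

The next lemma is a regularized form of the Ostrowski–Taussky inequality for determinants. It is what allows us to dispense with symmetry.

**Lemma 3.2** *Let $f\in C_c^\infty$ be real. Suppose that $H_f\le\frac12I$ and $H_f=H'+H''$, with $H'$ and $H''$ self-adjoint. Then*
$$\log Ee^{\psi(f)}\le4\|H'\|_{HS}^2+2\,\mathrm{tr}|H''|.$$

**Proof** Write $H=H_f$. The operator $\phi\mapsto\int u(\cdot,y)f(y)\phi(y)\,dy$ equals $(I+iB)^{-1}H$, where $B$ is the bounded self-adjoint Fourier multiplier $\pm\mathrm{Im}\,\kappa/\mathrm{Re}\,\kappa$. By [9, Lemma 2.1], the $k$-th cumulant of $\psi(f)$, for $k\ge2$, is
$$\mu(L(f)^k)=(k-1)!\int u(y_1,y_2)\cdots u(y_k,y_1)\prod_i f(y_i)\,dy_i=(k-1)!\,\mathrm{tr}\big((I+iB)^{-1}H\big)^k.\tag{3.3}$$
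Hence $\Lambda(t)=\log Ee^{t\psi(f)}$ satisfies $\Lambda''(t)=\mathrm{tr}\big((I-tH+iB)^{-1}H\big)^2$ near zero.

For $0\le t\le1$ we have $M:=I-tH\ge\frac12I$, so the right-hand side is analytic near $[0,1]$. The abscissa of convergence of the Laplace transform of a positive measure is a singular point. Therefore $\Lambda$ is finite, and the formula holds, on $[0,1]$.

Since $M^{1/2}(M+iB)^{-1}M^{1/2}$ is a contraction, $\Lambda''(t)\le\|M^{-1}H\|_{HS}^2$. Integrating twice gives
$$\Lambda(1)\le\sum_i\big(-\lambda_i-\log(1-\lambda_i)\big)\le\sum_i\min(\lambda_i^2,|\lambda_i|),$$
where $\lambda_i\le1/2$ are the eigenvalues of $H$. Write $\lambda_i=\lambda_i'+\lambda_i''$, using the diagonal entries of $H'$ and $H''$ in an eigenbasis of $H$. Then $\min(\lambda_i^2,|\lambda_i|)\le4\lambda_i'^2+2|\lambda_i''|$, which gives the lemma. ∎

By Lemma 3.1, $\|H_{\varphi_j}\|_{HS}\le CS_j$. Hence $\|\theta_j(z)\|_q\le CqS_j$.

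We also have $\|H_f\|_{HS}\le C\|f\|_2$. With the Sobolev inequality, this shows that the supremum of $|\theta_j|+|\nabla\theta_j|$ over a fixed ball has $L^q$ norm at most $C_q2^{Cj}$. So for $j\le2N$ we can round the argument of $\theta_j$, or of a product of $n$ such fields, to a net of $2^{CN}$ points, with a uniform error of $L^q$ norm at most $C_q2^{-N}$. We refer to this as *passing to a net*. On a net, $\|\max_x|Z_x|\|_q\le C\max_x\|Z_x\|_{N+q}$. In particular, for a fixed ball $B_0$,
$$\Big\|\max_{j\le2N}\,\sup_{B_0}|\theta_j|/S_j\Big\|_q\le C_qN.\tag{3.4}$$

**Lemma 3.3** *There are constants $\epsilon,K_1>0$ with the following property. Let $\rho_j$, $N<j\le2N$, be compactly supported signed measures with $S_j|\rho_j|(Q)\le\epsilon$ for all $Q\in\mathcal Q_j$. Set $dv_j(z)=s_j|\rho_j|(Q_j(z))\,d|\rho_j|(z)$. Then*
$$E\exp\Big(\sum_j\int(\theta_j-\theta_{j-1})\,d\rho_j-K_1\sum_j\int(|\theta_j|+S_j)\,dv_j\Big)\le1.$$

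**Proof** Let $f=\sum_j(\Delta_j\rho_j-K_0P_jv_j)$. For any $r>0$,
$$\big|\Delta_j|\phi|^2\big|\le K_0s_jr\,P_j|\phi|^2+\frac{|\Delta_j\phi|^2}{K_0s_jr}+|\Delta_j\phi|^2+V_j\phi+V_{j-1}\phi.$$
Integrate this over $Q\in\mathcal Q_j$ with respect to $|\rho_j|$, taking $r=|\rho_j|(Q)$, and sum over $Q$ and $j$. Lemma 3.1(b) gives $H_f\le C(K_0^{-1}+\epsilon)I$. Fix $K_0$ and $\epsilon\le1$ so that this is at most $I/2$.

Take $H''=-K_0\sum_j\int|P_j\phi|^2dv_j$. By Lemma 3.1(a), $\mathrm{tr}|H''|\le C\sum_jS_jv_j(R^d)$. Lemma 3.1(c) gives the same bound for $\|H_f-H''\|_{HS}^2$, since $[v_j]_j\le[\rho_j]_j$ and $s_j[\rho_j]_j^2=v_j(R^d)$. Now apply Lemma 3.2. ∎

To control the random term in Lemma 3.3 we separate off the coarse scales. Set
$$U_j=\big(|\theta_j|-\tfrac32\theta_N\big)_+\quad (N<j\le2N),\qquad U_1=|\theta_1|.$$
Then, for $N<j\le2N$,
$$|\theta_j|\le U_j+\tfrac32|\theta_N|,\qquad|\theta_N|\le\sum_{l=0}^m(3/2)^{m-l}U_{2^l}.\tag{3.5}$$
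From now on $p=2n-1$.

**Lemma 3.4** *Let $w_j$, $N<j\le2N$, be finite positive measures on a fixed ball. Set*
$$W=\sum_jS_j^p\,w_j(R^d),\qquad W_*=\max_{N\le l\le2N}\ \max_{Q\in\mathcal Q_l}\ S_l^{n+1/2}\sum_{j\ge l}S_j^{n-3/2}w_j(Q).$$
*Then*
$$\Big\|\sup_{|x|\le1}\sum_j\int U_j^p(x+z)\,dw_j(z)\Big\|_q\le C_q(W+N^pW_*).$$

**Proof** For an array $g=(g_Q,g_Q')$ indexed by dyadic cubes put
$$\Gamma_j(z)=S_N^{1/2}g'_{Q_N(z)}+\sum_{N<l\le j}s_l^{1/2}g_{Q_l(z)}+S_j^{1/2}g'_{Q_j(z)}.$$
We first show that, when the entries of $g$ are independent standard complex Gaussians,
$$E\prod_{i=1}^kU_{j_i}(z_i)\le C^kE\prod_{i=1}^k|\Gamma_{j_i}(z_i)|^2.\tag{3.6}$$

Write $\Gamma^i=\Gamma_{j_i}(z_i)$. The covariance matrix $\mathsf R$ of these variables has nonnegative entries and a positive diagonal. Maximizing $\prod e_i$ over $e\ge0$ with $e^T\mathsf Re=k$ gives $e_i>0$ such that $(e_i\mathsf R_{ii'}e_{i'})$ is doubly stochastic. This matrix has norm one, so
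$$\sum_ie_i^2|\Gamma^i|^2\le|g|^2\quad\text{for every array }g.\tag{3.7}$$
It also dominates, as a quadratic form, the matrix with all entries $1/k$. So we can write $e_i\Gamma^i=k^{-1/2}Z_0+Z_i$, where $Z_0$ is a standard complex Gaussian independent of the complex Gaussian vector $(Z_i)$. Conditioning on $Z_0$ gives
$$E\prod_i|e_i\Gamma^i|^2\ge k^{-k}E|Z_0|^{2k}=k!/k^k\ge e^{-k}.\tag{3.8}$$
(This is the Marcus–Newman inequality [10]. See [2] for a similar treatment of positive semidefinite permanents.)

For signs $\sigma_i$ let $f=\epsilon\sum_ie_i^2(\sigma_i\varphi_{j_i}-\frac32\varphi_N)(\cdot-z_i)$. Since $|a+b|^2\le\frac32|a|^2+3|b|^2$,
$$P_j|\phi|^2-\tfrac32P_N|\phi|^2\le V_j\phi+3|(P_j-P_N)\phi|^2\le3\Gamma_j^2.$$
Here $\Gamma_j$ is evaluated at $g_Q=s_l^{-1/2}\sup_Q|\Delta_l\phi|$ and $g_Q'=S_l^{-1/2}\sup_Q(V_l\phi)^{1/2}$, for $Q\in\mathcal Q_l$, $N\le l\le 2N$. By (3.7) and Lemma 3.1(b), $H_f\le I/2$ for a small constant $\epsilon$.

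Split each $P_l|\phi|^2$ in $H_f$ as $|P_l\phi|^2+V_l\phi$. Taking a single nonzero entry $g'_Q$, with $Q\in\mathcal Q_l$, in (3.7) gives $S_l\sum e_i^2\le1$. The sum is over those $i$ with $z_i\in Q$ and $l\in\{j_i,N\}$, and at most $2k$ cubes occur in this way. By Lemma 3.1, the rank one terms have total trace norm at most $Ck$, and the remaining part has squared Hilbert–Schmidt norm at most $Ck$. Hence $Ee^{\psi(f)}\le C^k$.

The product $\prod_i\epsilon e_i^2U_{j_i}(z_i)$ is at most the sum of $e^{\psi(f)}$ over the $2^k$ choices of signs. With (3.8) this gives (3.6).

Now consider the seminorm $\mathcal N(g)=(\sum_j\int|\Gamma_j|^{2p}dw_j)^{1/2p}$. Clearly $E\mathcal N^{2p}\le CW$. Let $a=(n-3/2)/p$ and $\gamma_Q=|g_Q|^2+|g'_Q|^2$. By the Cauchy–Schwarz inequality and (3.1),
$$|\Gamma_j(z)|^2\le CS_j^a\sum_{N\le l\le j}S_l^{1-a}\gamma_{Q_l(z)}.$$
When $|g|\le1$, Jensen's inequality then gives
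$$|\Gamma_j(z)|^{2p}\le CS_j^{n-3/2}\sum_{N\le l\le j}S_l^{n+1/2}\gamma_{Q_l(z)}.$$
Thus $\mathcal N$ has Lipschitz constant at most $CW_*^{1/2p}$. By (3.6) and Gaussian concentration, for every integer $k\ge1$,
$$\Big\|\sum_j\int U_j^p\,dw_j\Big\|_k\le C\|\mathcal N^{2p}\|_k\le C(W+k^pW_*).$$
Passing to a net completes the proof. ∎

## 4 Sufficiency

Let $\nu$ be a probability measure supported in a fixed ball. Set
$$b_j=\max_{Q\in\mathcal Q_j}\nu(Q),\qquad A_j=\sup_{l\ge j}S_l^nb_l,\qquad T_j=\sum_{l\ge j}s_lS_l^{p}[\nu]_l^2,$$
$$\Phi_1=\sum_{m\ge0}(NT_N)^{1/2},\qquad a_m=N^nA_N,\qquad\Phi_2=\sum_{m\ge0}a_m.$$
We have $A_j\asymp\mathcal A(2^{-j})$ and $[\nu]_l^2\asymp\nu\times\nu\{|y-z|\le2^{-l}\}$. The sum $\sum_{l=j}^ks_lS_l^p$ is at most $CS_k^{2n}$, and it is at least $cS_k^{2n}$ when $k\ge2j$. Hence
$$c\,\mathcal E(2^{-2j})\le T_j\le C\mathcal E(2^{-j}),\qquad\Phi(\nu)\asymp\Phi_1+\Phi_2\ge c.\tag{4.1}$$
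The function $\tau$ is bounded, and by [9, Lemma 10.2], $\tau(\xi)\le C2^{-ld}s_lS_l^p$ when $|\xi|\asymp2^l$. With (3.2) this gives
$$\int_{|\xi|>2^j}\tau|\hat\nu|^2\le CT_j.\tag{4.2}$$

**Lemma 4.1** *If $\Phi(\nu)<\infty$, then $\chi_n(\nu_x)$ has a continuous version and $\|\sup_{|x|\le1}|\chi_n(\nu_x)|\|_q\le C_q\Phi(\nu)$.*

**Proof** Let $F_j(x)=\int\prod_i\theta_j^{(i)}(x+z)\,d\nu(z)$ and $\gamma=\frac32\,2^{-2/3}<1$. We show that
$$\Big\|\sup_{|x|\le1}|F_{2N}-F_N|\Big\|_q\le C_q\Big((NT_N)^{1/2}+\sum_{l\le m}\gamma^{m-l}a_l+2^{-N}\Big).\tag{4.3}$$
The $F_j$ are continuous, so the lemma follows by summing over $m$. In the rest of the proof $N<j\le2N$.

Set $M_j=S_j+\sum_i(|\theta_j^{(i)}|+|\theta_{j-1}^{(i)}|)$ and $dw_j=s_j\nu(Q_j(z))\,d\nu(z)$. We first estimate
$$\mathsf V=\sup_{|x|\le1}\sum_j\int M_j^p(x+z)\,dw_j(z).$$
Since $w_{j+1}\le Cw_j$, (3.5) shows that it suffices to consider $S_j$, $U_j$ and $|\theta_N|$ in place of $M_j$. The first contributes at most $T_N$.

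For $U_j$ we use Lemma 3.4. If $Q\in\mathcal Q_l$ and $l\le j$, then $w_j(Q)\le s_jb_jb_l$. Hence $W\le T_N$ and
$$W_*\le A_N^2\max_lS_l^{1/2}\sum_{j\ge l}s_jS_j^{-3/2}\le CA_N^2.$$
This contributes at most $C(T_N+a_m^2/N)$ to $\|\mathsf V\|_q$.

For $\theta_N$ we apply Lemma 3.4 to each $U_{2^l}$, $1\le l\le m$, with the single measure $w=\sum_jw_j$. For dyadic cubes of side at least $2^{-N}$ we have $w(Q)\le C\nu(Q)A_NS_N^{1-n}$. By (3.1),
$$W\le C2^{(l-m)p}T_N,\qquad W_*\le C2^{(l-m)(n-1)}A_{2^{l-1}}A_N.$$
Therefore
$$N\Big\|\sup_{|x|\le1}\int U_{2^l}^p(x+z)\,dw(z)\Big\|_q\le C2^{(l-m)(2n-2)}(NT_N+a_{l-1}a_m).$$
This also holds for $l=0$, with $a_{-1}=0$, by (3.4). Since $n\ge2$ we have $(2n-2)/p\ge2/3$. So (3.5) and Minkowski's inequality in $L^p(w)$ combine these bounds with the geometric weights $\gamma^{m-l}$, and give
$$(N\|\mathsf V\|_q)^{1/2}\le C\Big((NT_N)^{1/2}+\sum_{l\le m}\gamma^{m-l}a_l\Big).\tag{4.4}$$

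Now write $F_{2N}-F_N=\sum_{i=1}^nZ_i$, where
$$Z_i(x)=\sum_j\int\big((\theta_j^{(i)}-\theta_{j-1}^{(i)})\,\Pi_{ij}\big)(x+z)\,d\nu(z),\qquad\Pi_{ij}=\prod_{i'<i}\theta_j^{(i')}\prod_{i'>i}\theta_{j-1}^{(i')}.$$
Fix $i$ and set
$$D=\sup_{|x|\le1}\ \max_j\ \max_{Q\in\mathcal Q_j}S_j\int_Q|\Pi_{ij}(x+z)|\,d\nu(z).$$
By (3.4), $\|D\|_q\le CN^{n-1}A_N$. Put $\eta=(\|\mathsf V\|_q/N)^{1/2}$ and $\lambda=\epsilon/(D+\eta)$, with $\epsilon$ as in Lemma 3.3. Note that $\lambda$ does not depend on the $i$-th soup.

Condition on the other soups, and apply Lemma 3.3 to $\theta^{(i)}(x+\cdot)$ with $\rho_j=\pm\lambda\Pi_{ij}(x+\cdot)\nu$. By Hölder's inequality,
$$\int_QM_j^{n-1}d\nu\int_QM_j^nd\nu\le\nu(Q)\int_QM_j^pd\nu,$$
so the term subtracted in Lemma 3.3 is at most $K_1\lambda^2\mathsf V$. Thus
$$|Z_i(x)|\le K_1\lambda\mathsf V+\Xi(x)/\lambda,$$
where $\Xi(x)\ge0$ and, conditionally, $P(\Xi(x)>t)\le2e^{-t}$. The maximum of $|Z_i|$ over a net therefore has $L^q$ norm at most
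$$C\|\mathsf V\|_q/\eta+CN(\|D\|_q+\eta)\le C(N\|\mathsf V\|_q)^{1/2}+Ca_m.$$
With (4.4) this gives (4.3). ∎

## 5 Necessity

In Sections 5.1 and 5.2 we assume that $\nu$ has a smooth density. Then $\Phi(\nu)<\infty$, and $\chi_n(\nu_x)$ is continuous. The constants do not depend on the density. Set
$$\Sigma=\Big\|\sup_{|x|\le1}|\chi_n(\nu_x)|\Big\|_2.$$
Since $E\chi_n(\nu)^2=\iint\Theta^n(y-z)\,d\nu\,d\nu$, it follows from (1.2) that
$$1\le\mathcal E(\infty)\le C\Sigma^2.\tag{5.1}$$

Let $X_R$ be $X$ killed at the additional rate $R^\beta$. Let $u_R$ be its potential density and $\Theta_R(x)=u_R(x)u_R(-x)$. Its loop measure is $\mu_R=e^{-R^\beta\zeta}\mu$. The constants $K$ and $\delta$ below are those of Lemma 6.1.

### 5.1 The concentration integral

Let $\delta_1=\beta/(4K)$ and $\eta=\delta_1/(8n)$.

**Lemma 5.1** *There is a $c_0>0$ such that, for all large $j$, the set*
$$\Omega_j=\{L(\varphi_j)\ge c_0jS_j,\ \zeta\le2^{-\delta_1j}\}$$
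*satisfies $2^{-\eta j}\le\mu(\Omega_j)<\infty$.*

**Proof** Write $L=L(\varphi_j)$ and $R=2^{(j-1)/K}$. By (3.3) and (6.3), for $k\ge2$,
$$(k-1)!(cS_j)^k\le\mu_R(L^k)\le\mu(L^k)\le(k-1)!(CS_j)^k.$$
In particular $\mu(\Omega_j)<\infty$.

Let $3\le k\le j$. Loops with $\zeta>R^{-\beta/2}$ contribute at most $\exp(-R^{\beta/2})\mu(L^k)$ to $\mu_R(L^k)$. Loops with $L\le c'kS_j$ contribute at most $(c'kS_j)^{k-2}\mu(L^2)$. For small $c'$ and large $j$, these two contributions add up to less than half the lower bound. By the Cauchy–Schwarz inequality,
$$\mu(L>c'kS_j,\ \zeta\le R^{-\beta/2})\ge\frac{(k-1)!^2c^{2k}}{4(2k-1)!\,C^{2k}}\ge C_1^{-k}.$$
Take $k$ to be the integer part of a small multiple of $j$. ∎

**Lemma 5.2** $\Phi_2\le C\Sigma$.

**Proof** For each large $m$ choose $j=j_m\in[N,2N)$ and $Q_m\in\mathcal Q_j$ that maximize $S_j^n\nu(Q_m)$. Let $a_m'$ be $N^n$ times this maximum. Since $a_m\le\sum_{l\ge m}2^{(m-l)n}a_l'$, it suffices by (5.1) to bound the sum of $a'_m$ over large $m$.

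Let $Q_m^*$ be the cube concentric with $Q_m$ with three times its side. Set
$$G_m(\omega)=\frac1{|Q_m^*|\,\mu(\Omega_j)}\int_{Q_m^*}1_{\Omega_j}(\omega-y)\,dy.$$
Then $\mu(G_m)=1$ and $G_m\le2^{\eta j}$. We have $\int L(\varphi_j)(\omega-x)\,dx=\zeta$, and $L(\varphi_j)\ge1$ on $\Omega_j$. Hence $\int G_m(\omega-x)\,dx\le2^{(\eta-\delta_1)j}$. The function $K_m(x)=\mu(G_m\,G_m(\cdot-x))$ therefore satisfies
$$0\le K_m\le2^{\eta j},\qquad\int K_m\le2^{(\eta-\delta_1)j}.\tag{5.2}$$

Let $\ell$ be the mean occupation measure of a loop chosen from $\mu(\cdot\,|\,\Omega_j)$. Then $\mu(G_mL(f))=\int fk_m$, where $k_m(z)=\ell(z-Q_m^*)/|Q_m^*|$ is bounded and nonnegative. By the definition of $\Omega_j$,
$$k_m\ge cjS_j\quad\text{on }Q_m.\tag{5.3}$$

Loops in $\Omega_j$ have $2^{-dj}\le\zeta\le2^{-\delta_1j}$. So there is a constant $M$ such that these ranges are disjoint when $m$ runs through a residue class modulo $M$. Let $\mathcal M$ be a finite set of large $m$ in one class, and set
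$$D(x)=\prod_{i=1}^n\prod_{m\in\mathcal M}\ \sum_{\omega\in\mathcal L^{(i)}}G_m(\omega-x).$$
The factors are independent, with mean one. By the covariance formula for Poisson sums and (5.3),
$$E\big(D(x)\chi_n(\nu_x)\big)=\int\Big(\sum_{m\in\mathcal M}k_m\Big)^nd\nu\ge c\sum_{m\in\mathcal M}a_m'.\tag{5.4}$$
Also $E(D(x)D(y))=\prod_m(1+K_m(x-y))^n$. Telescoping this product and using (5.2), we get
$$E\Big(\int_{|x|\le1}D(x)\,dx\Big)^2\le C+C\sum_m2^{nm}\,2^{((4n+2)\eta-\delta_1)2^m}\le C.$$
Integrate (5.4) over the unit ball and use the Cauchy–Schwarz inequality. This gives $\sum_{\mathcal M}a_m'\le C\Sigma$. ∎

### 5.2 The energy integral

We need a Sudakov inequality for Poisson integrals. Inequalities of this kind go back to Talagrand [15]. We give a direct proof of the form we use.

**Lemma 5.3** *Let $I_1$ be the compensated integral for a Poisson process with intensity $\mu$, and let $F$ be a finite set with $|F|\ge16$. Suppose that $\mu(\xi_x^2)\le\sigma^2\le\mu((\xi_x-\xi_y)^2)$ and $\mu(\xi_x^4)\le\gamma^2$ for all distinct $x,y\in F$. Then*
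$$E\max_{x\in F}I_1(\xi_x)\ge c\min\big(\sigma(\log|F|)^{1/2},\ \sigma^3/\gamma\big).$$

**Proof** Let $t=\min((\log|F|)^{1/2}/(5\sigma),\ \sigma/(4\gamma))$, and let $g_x$ be $t\xi_x$ truncated to $[-1,1]$. Then $\|g_x-t\xi_x\|_2\le t^2\gamma\le t\sigma/4$. Hence $\|g_x-g_y\|_2\ge t\sigma/2$ for $x\ne y$.

Let $p_x$ be the probability weights proportional to $e^{I_1(g_x)}$, and let $\Lambda(s)=\log(|F|^{-1}\sum_xe^{sI_1(g_x)})$. The relative entropy of $(p_x)$ with respect to the uniform distribution is $\Lambda'(1)-\Lambda(1)\le\Lambda(2)-2\Lambda(1)$. By Jensen's inequality its mean is at most
$$\max_x\mu(e^{2g_x}-1-2g_x)\le5t^2\sigma^2\le\tfrac14\log|F|.$$
This entropy is at least $\max_xp_x\log|F|-\log2$. Therefore $E\sum_xp_x^2\le1/2$.

By the Mecke formula,
$$E\sum_xp_xI_1(\xi_x)=E\int\frac{\sum_{x,y}p_xp_y(e^{g_x}-e^{g_y})(\xi_x-\xi_y)}{2\sum_yp_ye^{g_y}}\,d\mu\ge\frac ct\,E\sum_{x\ne y}p_xp_y\|g_x-g_y\|_2^2\ge ct\sigma^2.$$
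The left-hand side is at most $E\max_xI_1(\xi_x)$. ∎

**Lemma 5.4** $\Phi_1\le C\Sigma$.

**Proof** Let $M$ be a large integer, to be chosen, and consider $m\ge m_0(M)$. Constants that depend on $M$ carry a subscript. Set
$$R=R_m=2^N,\qquad r_m=R_m^{-\delta/8},\qquad J=\lfloor\delta2^{m+M}/24\rfloor.$$
Let $\xi(\nu)$ be the renormalized $n$-fold self-intersection local time for $X_R$. Put
$$\sigma_m^2=\mu_R(\xi(\nu)^2),\qquad\lambda_m=\big(N\mu_R(\xi(\nu)^4)\big)^{1/4}+2^{M/2}T_J^{1/2}+R^{-\delta/16}.$$
By (6.3), (6.5) and (4.1), $\sigma_m^2\ge cT_{KN}$. By (6.7), (5.1) and Lemma 5.2, $\sum_mN^{1/2}\lambda_m\le C(\Phi_1+\Sigma)$.

Call $m$ *good* if $\sigma_m\ge2^{-M/4}\lambda_m$. Then
$$\Phi_1\le C_M\Sigma+C2^{-M/4}\Phi_1+C\sum_{m\text{ good}}N^{1/2}\sigma_m.\tag{5.5}$$
Since $\Phi_1<\infty$, the middle term can be absorbed when $M$ is large. It remains to bound the last sum by $C_M\Sigma$.

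Give each loop an independent standard exponential mark $\mathbf e$. The loops with $\mathbf e/\zeta>R^\beta$ form the soup of $X_R$. Let $\chi^R$ be $\chi_n$ built from these loops. Let $\chi^{[m]}$ be $\chi_n$ built from the loops with $R_m^\beta<\mathbf e/\zeta\le R_{m+M}^\beta$.

*One scale.* Let $m$ be good. Let $\pi$ be a probability measure on $B(0,4r_{m+M})$ with density at most $Cr_{m+M}^{-d}$, and let $\nu'=\nu*\pi$. We claim that there are a finite set $F\subset B(0,r_m)$ and a sign $\epsilon_m$ such that
$$E\max_{x\in F}\epsilon_m\chi^{[m]}(\nu_x')\ge c_MN^{1/2}\sigma_m.\tag{5.6}$$

Let $\sigma^2=\mu_R(\xi(\nu')^2)$. Since $T_J^{1/2}\le2^{-M/4}\sigma_m$, (6.6) gives $\sigma_m/2\le\sigma\le\sigma_m$ for large $M$. By Minkowski's inequality, $\mu_R(\xi(\nu')^4)\le\lambda_m^4/N$.

By (6.4) and (6.5), the set of $x$ with $\mu_R(\xi(\nu')\xi(\nu_x'))>R^{-\delta/4}$ has measure at most $CR^{-3\delta/4}$. The ball $B(0,r_m)$ has measure at least $cR^{-\delta/4}$. So we can choose $\lceil R^{\delta/4}\rceil$ points in it, one at a time, with all covariances at most $R^{-\delta/4}\le\sigma^2/2$. Let $F$ be this set.

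We apply Lemma 5.3, and then (1.6) for $X_R$. The constant in (1.6) does not depend on $R$, so
$$E\max_{x\in F}|\chi^R(\nu_x')|\ge c_MN^{1/2}\sigma_m.$$
The difference $\chi^R-\chi^{[m]}$ is a sum of $n$ products, each with a factor from the soup of $X_{R_{m+M}}$. By (6.4) and the bound on the density of $\pi$, its variance at $\nu_x'$ is at most $CR_{m+M}^{-3\delta/4}\le CR^{-3\delta/2}$. Its expected maximum over $F$ is thus at most $CR^{-\delta/2}$, which is negligible.

Finally, for any centered process $Z$ and $x_0\in F$,
$$E\max_F|Z|\le E\max_F Z+E\max_F(-Z)+E|Z(x_0)|.$$
In our case the last term is at most $\sigma_m$. This proves (5.6).

*Combining the scales.* Let $\mathcal M$ be a finite set of good integers in one residue class modulo $M$. The processes $\chi^{[m]}(\nu_x)$, $m\in\mathcal M$, are independent and stationary. They are continuous, being conditional expectations of $\chi_n(\nu_x)$. For any signs $\epsilon_m$,
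$$E\sup_{|x|\le1}\Big|\sum_{m\in\mathcal M}\epsilon_m\chi^{[m]}(\nu_x)\Big|\le2^n\Sigma.\tag{5.7}$$
To see this, in the $i$-th soup keep only the loops used by the processes $\chi^{[m]}$, and give those with index $m$ a sign $\epsilon_m^i$. The resulting product of fields is a signed sum of $2^n$ conditional expectations of $\chi_n$. Now average over independent symmetric signs $\epsilon_m^i$, $i<n$, with $\epsilon_m^n=\epsilon_m\prod_{i<n}\epsilon_m^i$. Only the terms in which all $n$ factors have the same index remain. This gives (5.7).

We construct a random point $y=\sum_{m\in\mathcal M}(x_m+x_m')$. The $x_m'$ are uniform on $B(0,r_{m+M})$, and independent of each other and of the soups. Let $y_m$ be the sum of the terms with index less than $m$, and put $Z_m(x)=\chi^{[m]}(\nu_{y_m+x})$. Let $\pi_m$ be the law of $x_m'+\sum_{l>m}(x_l+x_l')$. Take $F$ and $\epsilon_m$ from (5.6) with $\pi=\pi_m$, and let $x_m\in F$ maximize $\epsilon_m\int Z_m(x+t)\,d\pi_m(t)$.

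By stationarity the $Z_m$ are independent, and their laws are not affected by the shifts. So the law of $x_m$ is determined by $\pi_m$, and the measures $\pi_m$ are well defined by backward induction. They satisfy the hypotheses of (5.6), and $|y|\le1$.

Since $y-y_m-x_m$ has law $\pi_m$ and is independent of $Z_m$, the mean of $\epsilon_m\chi^{[m]}(\nu_y)$ is the left-hand side of (5.6). By (5.7), $\sum_{\mathcal M}N^{1/2}\sigma_m\le C_M\Sigma$. With (5.5) this completes the proof. ∎

### 5.3 Completion of the proofs

**Proof of Theorem 1.1** Suppose that $\Phi(\nu)<\infty$. Lemma 4.1 and (1.6) give the upper bound in (1.4). By dominated convergence, the modulus of continuity of $\chi_n(\nu_x)$ on the unit ball tends to zero in $L^1$. Applying (1.6) to the measures $\nu_x-\nu_{x'}$ shows that the same is true for $Y$. Thus 3 implies 1, and clearly 1 implies 2.

For general $\nu$ let $\nu^k=\varphi_k*\nu$ and $Z_k=\sup_{|x|\le1}|Y(\nu^k_x)|$. By Lemmas 4.1, 5.2 and 5.4, and by (1.6),
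$$c\,\Phi(\nu^k)\le\|Z_k\|_2\le\|Z_k\|_4\le C\Phi(\nu^k).$$
Hence $P(Z_k\ge c\,\Phi(\nu^k))\ge c$, by the Paley–Zygmund inequality. By linearity and continuity in $L^2$, $Z_k\le\sup_{|x|\le2}|Y(\nu_x)|$ almost surely.

For $j\le k$, smoothing moves the mass of a cube in $\mathcal Q_j$ only into adjacent cubes. So it reduces $b_j$ and $[\nu]_j$ by at most a constant factor, and $\liminf_k\Phi(\nu^k)\ge c\,\Phi(\nu)$. Covering $B(0,2)$ by unit balls and using stationarity, we get
$$P\Big(\sup_{|x|\le1}|Y(\nu_x)|\ge c\,\Phi(\nu)\Big)\ge c,$$
whether or not $\Phi(\nu)$ is finite. This gives the lower bound in (1.4), and shows that 2 implies 3. ∎

**Proof of Corollary 1.1** Almost surely $\psi_n(\nu_x)$ is uniformly continuous on bounded sets of rational points. By the Mecke formula, for $\mu$ almost every $\omega$ the same holds almost surely for the soup $\mathcal L_\alpha\cup\{\omega\}$. The difference of the two processes is $L_n(\nu_x)(\omega)$. ∎

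## 6 Estimates for potential densities

**Lemma 6.1** *There are an integer $K$ and a constant $0<\delta<1$ such that, for $R\ge2$,*
$$0\le u-u_R\le Ch(1/R),\qquad u(x)\le Ch(|x|),\tag{6.1}$$
$$u_R(x)\le CR^{-1/16}\quad\text{for }|x|\ge R^{-1/16},\tag{6.2}$$
$$u_R(x)\ge c\,h(|x|)\quad\text{for }|x|\le R^{-K},\tag{6.3}$$
$$\int\Theta_R\,\Theta^{n-1}\,dx\le CR^{-\delta}.\tag{6.4}$$
*When $\beta=d$, (1.2) follows from (1.1).*

**Proof** Let $R\ge1$. The Fourier transform of $u-u_R$ is $R^\beta/(\kappa(R^\beta+\kappa))$. Its $L^1$ norm is at most $Ch(1/R)$, which is the first bound.

The Lévy–Khintchine formula and the Cauchy–Schwarz inequality give
$$|\kappa(\xi+\eta)-\kappa(\xi)|\le|\kappa(\eta)|+2\big(\mathrm{Re}\,\kappa(\xi)\,\mathrm{Re}\,\kappa(\eta)\big)^{1/2}.$$
So for $|\eta|\le\pi R$,
$$|e^{i\eta x}-1|\,u_R(x)\le\int|\hat u_R(\xi+\eta)-\hat u_R(\xi)|\,d\xi\le C(1+|\eta|)^{\beta/2}R^{d-3\beta/2}.$$
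This holds for all $x$, because $u_R$ is lower semicontinuous. Taking $\eta=\pi x/|x|^2$ gives
$$u_R(x)\le C(1+1/|x|)^{\beta/2}R^{d-3\beta/2},\qquad|x|\ge1/R.$$
Since $d-3\beta/2<-1/8$, we get (6.2). Taking $R=\max(1,1/|x|)$ gives the second bound in (6.1).

The bound (6.3) follows from (1.2) and (6.1). To get (6.4), split the integral at $|x|=R^{-1/16}$ and use (6.2), the integrability of $u$, and the fact that $2n(d-\beta)<d$.

When $\beta=d$, the Fourier transform in the first paragraph shows that $(u-u_R)(0)\ge c\log R-C$, and that $u-u_R$ varies by at most $C$ on $B(0,1/R)$. This gives (1.2). ∎

**Lemma 6.2** *Let $\nu$, $R=2^N$ and $\xi$ be as in Section 5.2, with $N\ge64$. Then*
$$\mu_R(\xi(\nu)\xi(\nu_x))=n!(n-1)!\iint\Theta_R^n(y-z-x)\,d\nu(y)\,d\nu(z),\tag{6.5}$$
$$\mu_R\big((\xi(\nu_x)-\xi(\nu))^2\big)\le CT_J\quad\text{for }|x|\le4\cdot2^{-3J}.\tag{6.6}$$
*With $j_0=N/32$,*
$$\big(N\mu_R(\xi(\nu)^4)\big)^{1/4}\le C\Big(\mathcal E(2^{-j_0})^{1/2}+N^{n-1/2}A_{j_0}+N^{n-3/2}\sum_{j\ge j_0}A_j+R^{-1/100}\mathcal E(\infty)^{1/2}\Big).\tag{6.7}$$

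**Proof** By [9, Theorem 1.3], $\mu_R(\xi(\nu_1)\cdots\xi(\nu_k))$ is $n!^k/(nk)$ times a sum over the closed walks on $\{1,\dots,k\}$ that visit each vertex $n$ times and never stay in place. Each walk contributes the integral, with respect to $\prod_a d\nu_a(z_a)$, of the product of $u_R(z_a,z_b)$ over its steps. For $k=2$ this is (6.5).

The left-hand side of (6.6) is at most $C\int\tau(\eta)|1-e^{ix\eta}|^2|\hat\nu(\eta)|^2\,d\eta$. By (4.2) this is at most $C|x|^22^{4J}+CT_J$. Since $T_J\ge[\nu]_J^2\ge c2^{-2J}$, we get (6.6).

For $k=4$ the steps of a walk form a connected $2n$-regular multigraph without loops. Opposite edges have equal multiplicities. So the graph is a union of $2n$ perfect matchings, which are not all the same.

Write $h_{ab}=h(|z_a-z_b|)$, and let $D$ be the diameter of $\{z_1,\dots,z_4\}$. By symmetry we may assume that $h_{12}h_{34}$ is the largest of the three products given by perfect matchings, and that $|z_1-z_2|\le|z_3-z_4|$. Let $r=2^{-j_0}$.

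If $D>r$, some edge is longer than $R^{-1/16}$. By (6.1) and (6.2), this region contributes at most $CR^{-1/16}\mathcal E(\infty)^2$.

If $D\le r$, we bound the integrand by
$$C(h_{12}h_{34})^{2n}\big(h(D)/h_{34}\big)^2.$$
This is immediate when $D\le10|z_3-z_4|$. Otherwise the two pairs are at distance at least $D/2$, so each of the other two matchings has product at most $Ch(D)^2$. At least one of them occurs in the graph, and the bound follows.

The region where $h(D)\le N^{-1/2}h_{34}$ therefore contributes at most $C\mathcal E(r)^2/N$.

In the remaining region $|z_1-z_3|\le r$ and $h_{13}>N^{-1/2}h_{34}$. Suppose that $|z_3-z_4|\asymp2^{-j}$, with $j\ge j_0$. For fixed $z_1$, these conditions confine $z_3$ to a ball of mass at most $CA_{j_0}N^{n/2}S_j^{-n}$. Integrating over $z_4$ gives a factor at most $CS_j^{2n}b_j$. So this region contributes at most
$$C\mathcal E(r)\,N^{n/2}A_{j_0}\sum_{j\ge j_0}A_j.$$
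Add the three bounds, multiply by $N$ and take fourth roots. Since $1+n/4\le n-1/2$ for $n\ge2$, the arithmetic–geometric mean inequality gives (6.7). ∎
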